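\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\cont}{\mathfrak c}
\newcommand{\CE}{\mathcal C}
\newcommand{\rCE}{\overline{\mathcal C}}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\real}[1]{\langle #1\rangle}
\newcommand{\comp}[1]{#1^{\wedge}_{\Q}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
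\DeclareMathOperator{\hur}{hur}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{The rational completion of a wedge in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected based CW complex with $H_1(X;\Q)=0$. We compute,
in every degree and with no finiteness hypothesis, the dimension of the
cokernel of the map induced on rational homology by the Bousfield--Kan
rational completion of $S^1\vee X$. In finite type the possible values
are $0$, $\aleph_0$ and $2^{\aleph_0}$, and all three occur. For arbitrary
connected $A$ and $X$, where $H_1(A;\Q)\neq0$ and the reduced rational
homology of $X$ begins in degree $m$, the cokernel for $A\vee X$ has
dimension at least $2^{\aleph_0}$ in every degree $k(m-1)+2$ with $k\geq2$.
For $m\geq2$ this list of degrees is optimal.
\end{abstract}

\maketitle

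\section{Rational completion, badness, and the main theorem}
\label{sec:result}

For a commutative ring $R$, Bousfield and Kan \cite{BK} resolve a pointed
space $Y$ by iterating the free $R$-module functor. Totalization gives
the \emph{$R$-completion} $\eta_Y:Y\to Y^\wedge_R$. The maps that become
weak equivalences after completion are the $R$-homology equivalences.
One calls $Y$ \emph{$R$-good} when $\eta_Y$ is itself such an equivalence,
and \emph{$R$-bad} otherwise. Nilpotent spaces are $\Q$-good, and so are
connected spaces with vanishing first rational homology
\cite[Chapters~V and~VII]{BK}.

The basic bad spaces are wedges. Bousfield proved that $S^1\vee S^n$ is
$\Z/p$-bad for all primes $p$ and all $n\geq1$ \cite{Bousfield}. Over $\Q$
the first finite example was $S^1\vee S^1$, whose completion has
uncountable second homology by a theorem of Ivanov and Mikhailov
\cite{IM}. To state the closest earlier result, let all homology of
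spaces be rational, put $\cont=2^{\aleph_0}$, and set
\[
 \DD_j(Y)=\coker\bigl(H_j(Y)\longrightarrow H_j(\comp Y)\bigr).
\]
Golub \cite[Theorem~1.1 and Corollary~1.3]{Golub} proved that
\begin{equation}\label{eq:golub}
 \dim\DD_{2m}(A\vee X)\geq\cont
\end{equation}
whenever $A$ and $X$ are connected, $H_1(A)\neq0$, and $m$ is the least
degree with $\widetilde H_m(X)\neq0$. For simply connected $X$ he also
obtained this bound in degree $2n$ when the rational Hurewicz map is
nonzero in degree $n$.

We replace this estimate by a formula valid in all degrees. Suppose
that $H_1(X)=0$. Then $\comp X$ is a simply connected rational space
with the homology of $X$; if $X$ is simply connected, it is the usual
rationalization. Write
\[
 \kappa_d=\dim\pi_{d+1}(\comp X),\qquad
 h_n:\pi_n(\comp X)\longrightarrow H_n(X),
\]
where $h_n$ is the Hurewicz map. A \emph{splitting} of $d$ is a sequence
$(d_1,\dots,d_k)$ of positive integers with $k\geq2$, with sum $d$, and
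with every $\kappa_{d_i}\neq0$. Define cardinals
\begin{align*}
 \alpha_d&=\max\{(2\kappa_{d_1})^{\aleph_0}:
     (d_1,\dots,d_k)\text{ is a splitting of }d\},\\
 \beta_d&=\max\{\kappa_{d_1}^{\aleph_0}:
     (d_1,\dots,d_k)\text{ is a splitting of }d
     \text{ with }\kappa_{d_1},\kappa_{d_k}\geq\aleph_0\}.
\end{align*}
The maximum of the empty set is zero. Since splittings can be reordered,
the first position plays no special role.

\begin{theorem}\label{thm:main}
Let $X$ be a connected based CW complex with $H_1(X)=0$. For every
$j\geq2$,
\begin{equation}\label{eq:main}
 \dim\DD_j(S^1\vee X)=\alpha_{j-2}+\beta_{j-1}
   +\aleph_0\cdot\bigl(\dim\ker h_{j-1}+\dim\coker h_j\bigr).
\end{equation}
\end{theorem}

\begin{corollary}[Finite type]\label{cor:finite}
Suppose also that every $H_n(X)$ is finite dimensional. Then
\[
 \dim\DD_j(S^1\vee X)=
 \begin{cases}
  0,&\parbox[t]{0.6\textwidth}{if $j-2$ has no splitting, $h_{j-1}$ is
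       injective and $h_j$ is surjective,}\\[2pt]
  \cont,&\text{if $j-2$ has a splitting,}\\
  \aleph_0,&\text{otherwise.}
 \end{cases}
\]
\end{corollary}

\begin{proof}
All $\kappa_d$ are finite, so $\beta_d=0$ and $\alpha_d\in\{0,\cont\}$.
\end{proof}

For instance, the completion of $S^1\vee S^2$ has homology of dimension
$\cont$ in every degree $j\geq4$, while
$\DD_{12}(S^1\vee\mathbb HP^3)$ has dimension exactly $\aleph_0$.

Our second theorem concerns general wedges. Call $n\geq1$ a
\emph{visible degree} of a connected space $X$ if at least one of the
following holds:
\begin{enumerate}
\item[(i)] the Hurewicz map $\pi_n(X)\to H_n(X)$ is nonzero;
\item[(ii)] $\pi_n(\comp X)\neq0$ and $H_*(X)$ has finite type;
\item[(iii)] $\pi_n(\comp X)\neq0$ and $H_1(X)=0$.
\end{enumerate}

\begin{theorem}[General wedges]\label{thm:general}
Let $A$ and $X$ be connected based CW complexes with $H_1(A)\neq0$.
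\begin{enumerate}
\item[(a)] If $H_1(X)=0$, then $\dim\DD_j(A\vee X)$ is at least the right
side of \eqref{eq:main}, for every $j\geq2$.
\item[(b)] If $n_1,\dots,n_k$ are visible degrees of $X$, with $k\geq2$ and
repetitions allowed, then
\[
 \dim\DD_j(A\vee X)\geq\cont\qquad\text{for }j=2+\sum_{i=1}^k(n_i-1).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:degrees}
If $H_1(A)\neq0$ and $m$ is the least degree with $\widetilde H_m(X)\neq0$,
then $\dim\DD_{k(m-1)+2}(A\vee X)\geq\cont$ for all $k\geq2$.
\end{corollary}

\begin{proof}
The degree $m$ is visible, by (i) if $m=1$ and by (iii) if $m\geq2$.
\end{proof}

The case $k=2$ is \eqref{eq:golub}. For $m\geq2$, the wedge $S^1\vee S^m$
shows that Corollary~\ref{cor:degrees} admits neither another degree nor
a larger cardinal (Example~\ref{ex:spheres}). By
Theorem~\ref{thm:main}, part (a) is the best bound valid for all $A$.
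When $H_1(X)\neq0$ we obtain lower bounds only, and formula
\eqref{eq:main} is then false in general (Example~\ref{ex:limits}).
In particular, we do not address Ivanov's question about the homology
of $\comp{(S^1\vee S^1)}$ above degree two \cite[Question~1]{Ivanov}.

We outline the proof of Theorem~\ref{thm:main}. As in \cite{Golub}, the
completion of $S^1\vee X$ is the homotopy quotient, by the group $\Q$, of
the realization of a Lie algebra $N$ of infinite series. The main step
is to compute the homology of $N$ as an abstract Lie algebra. We show in
Proposition~\ref{prop:kurosh} that, from the second homology on, it is
the homology of the Lie algebra of $X$ tensored with the space of
exponential polynomials. This gives the upper bound and accounts for the
Hurewicz terms. When the Lie algebra of $X$ is free, the proposition
says that $N$ is free. Related freeness theorems for inverse limits
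are proved in \cite{ESS} for polynomial rings and in \cite{CH} for Lie
algebras; we do not use them.

The terms $\alpha$ and $\beta$ are detected by a map to power series in
two variables that sends every bracket to a series of finite rank. Two
ingredients here are borrowed. Tensoring over a countable field of
exponentials comes from \cite{IM}, in the form used in
\cite[Lemma~4.2]{Golub}, and the series $z/(e^z-1)$ is used to build cycles
in \cite[Proposition~5.1]{Golub}. The term $\beta$ comes from tensors of
infinite rank, as do the known examples built on infinite wedges
\cite[Chapter~IV, \S5]{BK}, \cite[Proposition~3]{FH}.

Section~\ref{sec:models} recalls the Lie models, and
Section~\ref{sec:cover} computes the homology of the universal cover.
The detector is defined in Section~\ref{sec:detector} and evaluated on
explicit classes in Section~\ref{sec:classes}. Section~\ref{sec:proof}
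proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} allows
$H_1(X)\neq0$ and gives examples, and Section~\ref{sec:transfer} deduces
Theorem~\ref{thm:general}.

\section{Lie models of the completed wedge}
\label{sec:models}

We work over $\Q$. Lie algebras are homologically graded, and
\emph{positive} means concentrated in degrees at least one. Completions
are taken separately in each degree. The notation $[N,N]$ always means
finite sums of brackets.

We use the realization $\real-$ of complete differential graded Lie
algebras (dgls) from \cite{BFMT}; see also \cite[Section~1]{FFM}. For a
nonnegatively graded complete dgl $L$ there are natural isomorphisms
$\pi_n\real L\cong H_{n-1}(L)$, and $u\in H_0(L)$ acts by $e^{\ad_u}$.
Surjections of such dgls realize to fibrations. A connected space $X$
has a minimal model
\[
 M=(\widehat\LL(V),\delta),\qquad V_{n-1}\cong\widetilde H_n(X),
\]
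with $\delta$ decomposable, and $X\to\real M$ is the $\Q$-completion
\cite[Theorem~0.1]{FFM}. The model functor carries wedges to completed
coproducts. Hence $Y=S^1\vee X$ has the model $(\widehat\LL(a,V),\delta)$,
where $|a|=0$ and $\delta a=0$, compatibly with the inclusion of $X$.
This is spelled out in \cite[Lemma~2.3]{Golub}, whose proof uses
$H_1(X)=0$ only to make $V$ positive.

Let $N$ be the kernel of the map $\widehat\LL(a,V)\to\Q a$ that kills $V$.
Put
\[
 \Gamma=(\Q,+),\qquad D=\ad_a,\qquad T_q=e^{qD},\qquad
 \HH_n=H_n(\real N).
\]
Then $\real N$ is a regular cover of $\comp Y$ with group $\Gamma$, and
$X\to\comp Y$ lifts to it. As a directed union of infinite cyclic
groups, $\Gamma$ has homological dimension one. So $H_1(\Gamma;-)$ is left
exact and the spectral sequence of the cover has two columns. For
$j\geq2$ we have $H_j(Y)=H_j(X)$, and we get an exact sequence
\begin{equation}\label{eq:wang}
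 0\to H_0(\Gamma;\HH_j)/\im H_j(X)\to\DD_j(Y)
   \to H_1(\Gamma;\HH_{j-1})\to0.
\end{equation}

Write $\CE(L)$ for the ordinary, uncompleted Chevalley--Eilenberg complex
of a dgl $L$, and $\rCE(L)$ for its reduced part. The chain
$(sx_1)\cdots(sx_p)$ has \emph{weight} $p$. For a Lie algebra without
differential, the index in $H_p$ refers to the weight. If $H_1(X)=0$,
then $M$ and $N$ are positive, and by \cite[Corollary~2.4 and
(3.4)]{Golub} there are compatible isomorphisms
\begin{equation}\label{eq:chains}
 H_*(X)\cong H(\CE(M)),\qquad \HH_*\cong H(\CE(N)).
\end{equation}
The second is $\Gamma$-equivariant, with $q$ acting through $T_q$. The
Hurewicz maps are induced by $x\mapsto sx$ \cite{Quillen}.

We need $N$ as a functor of $M$. For any positive dgl $M$, let
$L(M)=\Q a\amalg M$ be the ordinary coproduct. It is graded by
\emph{$a$-length}, the number of occurrences of $a$. Let $N^0(M)$ be the
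kernel of $L(M)\to\Q a$, and let $N(M)$ be its completion by $a$-length.
For the minimal model of a space with $H_1(X)=0$ this is the dgl $N$
above. We regard $M[[t]]$ as a subspace of $N(M)$ through
$xt^n\mapsto D^nx$.

For a positive Lie algebra $\g$, let $\g^\flat$ be the same vector space
with zero bracket. Let $F_kL(\g)$ be spanned by the brackets having at
most $k$ entries from $\g$. This induces an increasing filtration of
$N(\g)$ that is finite in each degree, with $F_1N(\g)=\g[[t]]$.

\begin{lemma}\label{lem:exact}
There are natural isomorphisms of Lie algebras, compatible with $D$,
\[
 H(N(M))\cong N(H(M)),\qquad \gr N(\g)\cong N(\g^\flat).
\]
\end{lemma}

\begin{proof}
Products are exact, so it suffices to treat $L(-)$. Lazard elimination
gives $L(M)=M\ltimes\LL(UM\otimes a)$. The functors $U$ and $\LL$ commute
with homology \cite[Appendix~B]{Quillen}, which proves the first claim.
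For the second, the natural map $L(\g^\flat)\to\gr L(\g)$ is onto. Filter
$UL(\g)=\Q[a]\amalg U\g$ in the same way. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem and the normal form in a
coproduct of algebras, its associated graded is $UL(\g^\flat)$. The
composite $L(\g^\flat)\to\gr L(\g)\to UL(\g^\flat)$ is injective, so the
first map is injective too.
\end{proof}

Let $P=\Q[[t]]$, with $q\in\Gamma$ acting as multiplication by $e^{qt}$.
Let $\Lambda\subset P$ be the submodule of \emph{exponential polynomials}:
the series annihilated by some nonzero polynomial in $d/dt$ with
rational coefficients.

\begin{lemma}\label{lem:exp}
\begin{enumerate}
\item[(a)] If $f\in\Lambda$, then $f(t_1+t_2)\in\Lambda\otimes\Lambda$.
\item[(b)] Every nonzero polynomial in $d/dt$ acts bijectively on $P/\Lambda$.
\item[(c)] $\Lambda$ is a free $\Q[\Gamma]$-module of rank $\aleph_0$.
\item[(d)] For a vector space $W$, one has $H_0(\Gamma;W[[t]])=W$ and
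$H_1(\Gamma;W[[t]])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivatives of $f$ span a finite dimensional subspace of
$\Lambda$. Taylor's formula puts $f(t_1+t_2)$ in $\Lambda\otimes P$, and by
symmetry in $P\otimes\Lambda$.

(b) Such an operator is surjective on $P$, and it is injective on
$P/\Lambda$ by the definition of $\Lambda$.

(c) Decompose $\Lambda=\bigoplus_\chi\Lambda_\chi$ into primary components
for $d/dt$, indexed by monic irreducible polynomials. Each has dimension
$\aleph_0$. Multiplication by $e^{qt}$ maps $\Lambda_{\chi(z)}$ onto
$\Lambda_{\chi(z-q)}$, and translation permutes the indices freely.

(d) For $q\neq0$, multiplication by $e^{qt}-1$ is injective with image
$tW[[t]]$. Now pass to the colimit over cyclic subgroups.
\end{proof}

Consequently $H_0(\Gamma;\Lambda)=\Q\cdot1\oplus\overline\Lambda$, where
$\overline\Lambda$ is the kernel of evaluation at $t=0$ and
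$\dim\overline\Lambda=\aleph_0$.

\section{The homology of the universal cover}
\label{sec:cover}

For $f\in\Lambda$, write $f(t_1+\dots+t_p)$ as a finite sum
$\sum f_{(1)}(t_1)\cdots f_{(p)}(t_p)$. For a positive dgl $M$, define
$\iota:\Lambda\otimes\rCE(M)\to\rCE(N(M))$ by
\[
 \iota\bigl(f\otimes(sx_1)\cdots(sx_p)\bigr)
 =\sum\bigl(sf_{(1)}(D)x_1\bigr)\cdots\bigl(sf_{(p)}(D)x_p\bigr).
\]
The Leibniz rule $f(D)[x,y]=\sum[f_{(1)}(D)x,f_{(2)}(D)y]$ shows that
$\iota$ is a chain map. It is $\Gamma$-equivariant, with $\Gamma$ acting on
the source through $\Lambda$. It is injective because
$\Lambda\to\Lambda^{\otimes p}$ and $\Lambda\otimes M\to N(M)$ are injective
and coinvariants of finite groups are exact. Put $Z(M)=\coker\iota$.
For a positive Lie algebra $\g$, we have $H_1(Z(\g))=sE(\g)$, where
\[
 E(\g)=N(\g)\big/\bigl([N(\g),N(\g)]+\Lambda\otimes\g\bigr).
\]
Give $E(\g)$ the filtration $F$ induced from $N(\g)$.

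\begin{proposition}\label{prop:kurosh}
For every positive Lie algebra $\g$, one has $H_p(Z(\g))=0$ for
$p\geq2$, and $\gr E(\g)\cong E(\g^\flat)$. In particular,
$F_1E(\g)\cong\g[[t]]/(\Lambda\otimes\g)$.
\end{proposition}

The proof needs two lemmas.

\begin{lemma}[Acyclic coefficients]\label{lem:flat}
Let $W$ be a positively graded vector space, and let $\mathcal F$ be the
completion of $UL(\g)\otimes W$ by $a$-length. Then
$H_p(N(\g);\mathcal F)=0$ for $p\geq1$.
\end{lemma}

\begin{proof}
Homology commutes with directed unions, so we may replace $N(\g)$ by a
finitely generated graded subalgebra $S$. Since $S$ is positive,
$\CE(S)$ is finite dimensional in each degree. Thus
$\CE(S)\otimes\mathcal F$ is complete for the decreasing filtration by
$a$-length. Its associated graded is the Chevalley--Eilenberg complex of
a subalgebra of $L(\g)$ with coefficients in $UL(\g)\otimes W$. By PBW
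this module is free over that subalgebra, so the associated graded is
exact in positive weights. Successive approximation gives the same for
$\CE(S)\otimes\mathcal F$.
\end{proof}

\begin{lemma}[The multilinear case]\label{lem:multilinear}
Let $\g=V_1\oplus\dots\oplus V_k$ be a positive abelian Lie algebra, and
let the superscript $\ml$ denote the part that is linear in each $V_i$.
Then $H_p(Z(\g))^{\ml}=0$ for $p\geq2$.
\end{lemma}

\begin{proof}
Put $\g'=V_1\oplus\dots\oplus V_{k-1}$ and $L'=L(\g')$. Within this proof,
write $N=N(\g)$, $N'=N(\g')$ and $N^0=N^0(\g)$.

\smallskip\noindent\emph{Step 1: an injection.}
The part $J$ of $N$ that is linear in $V_k$ is the completion of the
induced module $UL'\otimes_{U\g'}V_k$. The part of $\rCE(N)$ linear in
$V_k$ is $\CE(N')\otimes sJ$, so
$H_p(N)^{\ml}=H_{p-1}(N';J)^{\ml}$. Sorting reduced words by their last
letter gives $UL'=\Q\oplus UL'\,a\oplus UL'\,\g'$. Hence the augmentation
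$\epsilon:J\to V_k$ has as its kernel a completion of $UL'\otimes V_k$.
By Lemma~\ref{lem:flat}, the map
\begin{equation}\label{eq:injection}
 \epsilon_*:H_p(N)^{\ml}\longrightarrow H_{p-1}(N')\otimes V_k
\end{equation}
is injective for $p\geq2$. The same holds with any $V_i$ in place of $V_k$.

\smallskip\noindent\emph{Step 2: reduction to finite dimension.}
The lemma is equivalent to the assertion that $\iota$ induces a
bijection on $H_p^{\ml}$ for $p\geq2$ and an injection for $p=1$.
Let $\zeta\in H_p(N)^{\ml}$ with $p\geq2$. Its image under
\eqref{eq:injection} involves only a finite dimensional graded subspace
$V_k^0\subset V_k$. By naturality and injectivity, any projection of
$V_k$ onto $V_k^0$ fixes $\zeta$. Doing this for every index shows that
$\zeta$ comes from finite dimensional subspaces $V_i^0$. Classes in the
source of $\iota$ also come from such subspaces, and these subspaces are
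retracts. We may therefore assume that $\g$ is finite dimensional.

\smallskip\noindent\emph{Step 3: the homology is torsion.}
The Lie algebra $N^0$ has generators $f(D)x$, bilinear in $f\in\Q[t]$ and
$x\in\g$, and defining relations
\[
 \sum[f_{(1)}(D)x,f_{(2)}(D)y]=0.
\]
Indeed, multiplication by $t$ defines a derivation of the algebra so
presented, and the resulting semidirect product has the universal
property of $L(\g)$. Define $z_i$ on generators by
\[
 z_i\bigl(f(D)x\bigr)=f'(D)x\quad(x\in V_i),\qquad
 z_i\bigl(f(D)x\bigr)=0\quad(x\in V_l,\ l\neq i),
\]
where $f'=df/dt$. This preserves the relations, because
$\partial f(t_1+t_2)/\partial t_1=f'(t_1+t_2)$. The $z_i$ are commuting
derivations and extend to $N$. Thus $\rCE(N)^{\ml}$ is a complex of
$\Q[z_1,\dots,z_k]$-modules. The map $\iota$ is linear when each $z_i$
acts on $\Lambda\otimes\rCE(\g)^{\ml}$ as $d/dt$.

Represent $\zeta\in H_p(N)^{\ml}$, $p\geq2$, by a finite sum
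$\sum_{l=1}^rc_l\otimes sm_l$ with $c_l\in\CE(N')$ and $m_l\in J$. The map
\[
 \Q[z]\longrightarrow V_k^{\,r},\qquad
 \chi\longmapsto\bigl(\epsilon(\chi(z_k)m_l)\bigr)_{l}
\]
has finite dimensional target, so it kills some $\chi\neq0$. Then
$\epsilon_*(\chi(z_k)\zeta)=0$, and hence $\chi(z_k)\zeta=0$. By symmetry,
$H_p(N)^{\ml}$ is a torsion $\Q[z_i]$-module for each $i$. The same is
true of $\Lambda$. By the long exact sequence it is true of
$H_p(Z(\g))^{\ml}$ for $p\geq2$.

\smallskip\noindent\emph{Step 4: the torsion vanishes.}
Suppose that $H_p(Z(\g))^{\ml}\neq0$ for some $p\geq2$. Weights are at
most $k$, so we can take $p$ maximal. By Step 3, some nonzero class is
killed by $\chi_1(z_1),\dots,\chi_k(z_k)$ for nonzero polynomials
$\chi_i$. Let $K(-)$ be the Koszul cochain complex on these operators,
graded by weight minus Koszul degree. By maximality,
$H_p(K(Z(\g)^{\ml}))$ is the joint kernel of the operators on
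$H_p(Z(\g))^{\ml}$, so it is nonzero. We reach a contradiction by showing
that $K(\iota)$ is a quasi-isomorphism.

Let $\widehat\CE$ be the completion of $\rCE(N^0)^{\ml}$ by $a$-length.
There is a commutative square of complexes of $\Q[z_1,\dots,z_k]$-modules
\[
 \begin{array}{ccc}
 \Lambda\otimes\rCE(\g)^{\ml}&\xrightarrow{\ \iota\ }&\rCE(N)^{\ml}\\[2pt]
 \big\downarrow&&\big\downarrow\\[2pt]
 P\otimes\rCE(\g)^{\ml}&\longrightarrow&\widehat\CE.
 \end{array}
\]
It suffices to show that $K$ turns the other three arrows into
quasi-isomorphisms. For the left arrow this follows from
Lemma~\ref{lem:exp}(b).

The bottom arrow is the completion of the multilinear part of
$\iota^0:\Q[t]\otimes\rCE(\g)\to\rCE(N^0)$, the restriction of $\iota$ to
polynomials. This map intertwines $t$ and $D$. The mapping cone of $D$
on $\rCE(N^0)$ is $\CE(L(\g))/\CE(\Q a)$. Reduced Lie algebra homology
takes coproducts to sums, so $\rCE(\g)$ maps quasi-isomorphically to this
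cone. It also maps quasi-isomorphically to the cone of $t$. Therefore
$D$ is bijective on $H(\coker\iota^0)$. But this homology is graded by
$a$-length, which is nonnegative and is raised by $D$, so it vanishes.
Thus $\iota^0$ and the bottom arrow are quasi-isomorphisms.

For the right arrow, take a nonempty $I\subseteq\{1,\dots,k\}$. Let
$N_I^0$ be the part of $N^0$ that is linear in $V_i$ for $i\in I$ and
involves no other $V_i$. It is a quotient of a finite sum of copies of
$\Q[t_i:i\in I]$, with $z_i$ acting as $\partial/\partial t_i$. Its graded
dual $R_I$ therefore embeds in a free $\Q[z_i:i\in I]$-module of finite
rank, and so is finitely generated. The corresponding part of $N$ is the
full dual $R_I^*$. In each weight, the right arrow is, up to
suspension, a sum over partitions of $\{1,\dots,k\}$ of the maps
\[
 \bigotimes_I R_I^*\longrightarrow\Bigl(\bigotimes_I R_I\Bigr)^*,
\]
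with $I$ running over the blocks. The Koszul homology of $R_I$ on
$(\chi_i(z_i))_{i\in I}$ is finitely generated over the finite dimensional
algebra $\Q[z_i:i\in I]/(\chi_i(z_i))$, so it is finite dimensional. By
the K\"unneth formula, $K$ turns each of these maps into a
quasi-isomorphism. The finite filtration by weight completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kurosh}]
First let $\g$ be abelian. Then $Z(\g)$ is the direct sum of its parts
of degree $k$ in $\g$. On the $k$th part, compose the map induced by the
diagonal $\g\to\g^{\oplus k}$, the projection to the multilinear part, and
the map induced by addition $\g^{\oplus k}\to\g$. The result is
multiplication by $k!$. So this part is a retract of
$Z(\g^{\oplus k})^{\ml}$, and Lemma~\ref{lem:multilinear} applies.

In general, filter $\rCE(N(\g))$ by the total number of entries from
$\g$, and filter $\rCE(\g)$ by weight. By Lemma~\ref{lem:exact}, the
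associated graded of $\iota$ is the injective map $\iota$ for $\g^\flat$.
Hence $\gr Z(\g)=Z(\g^\flat)$. The filtration is finite in each degree.
The first page of its spectral sequence lies in weight one, and all
differentials lower the weight by one. The sequence collapses, and both
assertions follow.
\end{proof}

\begin{corollary}[Universal cover]\label{cor:cover}
Let $H_1(X)=0$ and $\g=H(M)$, so that $\g_d=\pi_{d+1}(\comp X)$. For
$n\geq2$ there is an exact sequence of $\Gamma$-modules
\[
 0\longrightarrow\Lambda\otimes H_n(X)\xrightarrow{\ \iota\ }\HH_n
  \longrightarrow E(\g)_{n-1}\longrightarrow0.
\]
The composite of the Hurewicz map $\hur:N(\g)_{n-1}\to\HH_n$ with the last
map is the canonical projection.
\end{corollary}

\begin{proof}
Filter $Z(M)$ by weight. By Lemma~\ref{lem:exact} and the injectivity of
$\iota$ for $\g$, the first page is $Z(\g)$. By
Proposition~\ref{prop:kurosh}, the second is $sE(\g)$, in weight one.
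So $H(Z(M))=sE(\g)$, and the map $sH(N(M))\to H(Z(M))$ is the canonical
surjection. It factors through $H(\rCE(N(M)))$. Hence the connecting
maps in the long exact sequence of $\iota$ vanish, and \eqref{eq:chains}
gives the result.
\end{proof}

\section{A power-series detector in two variables}
\label{sec:detector}

Let $U$ be an augmented, nonnegatively graded differential algebra, with
augmentation ideal $\overline U$. The coproduct $\Q[a]\amalg U$ is the
direct sum of $\Q[a]$ and the spaces of reduced words
\[
 a^{i_0}\,\overline U\,a^{i_1}\cdots a^{i_{l-1}}\,\overline U\,a^{i_l}
 \cong\overline U^{\otimes l},\qquad l\geq1,\quad i_1,\dots,i_{l-1}\geq1.
\]
We say that such a word has $l$ \emph{entries}. Let $\mathcal A$ be the
completion by $a$-length of the sum of these spaces. It is an algebra
without unit, and $D=[a,-]$ and $T_q$ act on it.

Fix $k\geq2$, degrees $d_1,\dots,d_k\geq0$, vector spaces $W$ and $W'$,
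and linear maps
\[
 \xi_1:\overline U\to W,\qquad
 \xi_i:\overline U\to\Q\quad(1<i<k),\qquad
 \xi_k:\overline U\to W'.
\]
We require each $\xi_i$ to be \emph{admissible}. This means that it is
supported in degree $d_i$, that it kills boundaries, and that the pairing
$(u,u')\mapsto\xi_i(uu')$ factors through a finite dimensional quotient
of $\overline U$ in each variable. Define a continuous linear map
$\Xi:\mathcal A\to(W\otimes W')[[\sigma,\tau]]$ by
\[
 \Xi(a^iu_1\,a\,u_2\,a\cdots a\,u_ka^j)
 =\sigma^i\tau^j\,\xi_1(u_1)\otimes\dots\otimes\xi_k(u_k),
\]
and by zero on reduced words of every other shape. Put
\[
 Q=(W\otimes W')[[\sigma,\tau]]\big/\bigl(W[[\sigma]]\otimes W'[[\tau]]\bigr),
\]
with $q\in\Gamma$ acting by $e^{q(\sigma-\tau)}$.

\begin{lemma}[Detector]\label{lem:detector}
The map $\Xi$ kills boundaries, satisfies $\Xi D=(\sigma-\tau)\Xi$, and
sends each product $uv$ with $u,v\in\mathcal A$ into
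$W[[\sigma]]\otimes W'[[\tau]]$. It therefore induces a
$\Gamma$-equivariant map $\overline\Xi:\mathcal A\to Q$ that kills brackets.
\end{lemma}

\begin{proof}
The first two claims are immediate. A word of $u$ and a word of $v$ can
contribute to $\Xi(uv)$ in two ways. They may meet on one side of one
of the $k-1$ inner letters $a$. For each such position, the total
contribution is a series in $\sigma$ determined by $u$ times a series in
$\tau$ determined by $v$. Otherwise the last entry of the first word and
the first entry of the second multiply to give some $u_i$. For each $i$,
admissibility makes the total contribution a finite sum of such products.
\end{proof}

For $1<i<k$, choose $x_i\in\overline U_{d_i}$ with $\xi_i(x_i)=1$. For
$x\in\overline U_{d_k}$ put
\[
 y(x)=[Dx_2,[Dx_3,\dots,[Dx_{k-1},D^2x]\dots]],
\]
which means $D^2x$ when $k=2$.

\begin{lemma}\label{lem:value}
For $w\in\overline U_{d_1}$ and $n\geq0$,
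\[
 \Xi\bigl(D^nw\cdot y(x)\bigr)
 =(-1)^{k+1}n\,\sigma^{n-1}\tau^2\,\xi_1(w)\otimes\xi_k(x)
  +\sigma^n\tau\,\xi_1(w)\otimes c(x),
\]
where $c(x)\in W'$ does not depend on $n$ or $w$. If $\xi_k$ kills
$x_2,\dots,x_{k-1}$, then $c(x)=c\,\xi_k(x)$ for a constant $c\in\Q$.
\end{lemma}

\begin{proof}
Expand $y(x)$ into words in $a$ and the $k-1$ letters
$x_2,\dots,x_{k-1},x$. Each word has $a$-length $k$. It can contribute only
if consecutive letters are separated by exactly one $a$, so that it has
the form $a^e\omega a^{2-e}$ with $\omega$ beginning and ending in a letter.

The words of $y(x)$ that end in $a^2$ are those of
$(ax_2-x_2a)\cdots(ax_{k-1}-x_{k-1}a)\,xa^2$. Among them, only
$(-1)^kx_2a\cdots x_{k-1}a\,xa^2$ has no adjacent letters. It pairs with
the term $-na^{n-1}wa$ of $D^nw$ and gives the first summand. The words
with $e=1$ pair with $a^nw$ and give the second. Those with $e=2$
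contribute nothing. Under the last hypothesis, only words whose last
letter is $x$ contribute to $c(x)$.
\end{proof}

\section{Constructing the detected classes}
\label{sec:classes}

Keep the notation of Section~\ref{sec:detector}. In this section $W$ is
a nonzero subspace of $\overline U_{d_1}$ on which $\xi_1$ is the identity.
In the bar complex of $\Gamma$, the boundary of $[1]\otimes u$ is
$(T_1-1)u$. Put $B(z)=z/(e^z-1)$.

\begin{proposition}[Classes in $H_1$]\label{prop:one}
Let $W'=\Q$, and choose $x_k\in\overline U_{d_k}$ with $\xi_k(x_k)=1$.
For $\phi=\sum_{n\geq1}w_nt^n\in tW[[t]]$ put
\[
 v_\phi=\Bigl[\sum_nD^nw_n,\;y(x_k)\Bigr],\qquad u_\phi=B(D)v_\phi.
\]
Then $(T_1-1)u_\phi=Dv_\phi$ is a sum of two brackets. The cycles
$[1]\otimes\overline\Xi(u_\phi)$ span a subspace of $H_1(\Gamma;Q)$ of
dimension $(2\dim W)^{\aleph_0}$.
\end{proposition}

\begin{proof}
The first claim follows from $(e^z-1)B(z)=z$ and the Leibniz rule. The
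connecting map
\[
 H_1(\Gamma;Q)\longrightarrow
 H_0\bigl(\Gamma;W[[\sigma]]\otimes\Q[[\tau]]\bigr)
\]
sends our class to that of $(\sigma-\tau)\Xi(v_\phi)$.

Let $\K=\Q(e^{q\sigma}:q\in\Q)\subset\Q((\sigma))$. This field is
countable, and $\sigma$ is transcendental over it. Choose a $\K$-linear
map $\ell:\Q((\sigma))\to\K$ with $\ell(\sigma)=\ell(\sigma^2)=0$ and
$\ell(\sigma^3)=1$. The map
\[
 W[[\sigma]]\otimes\Q[[\tau]]\longrightarrow W((\sigma)),\qquad
 \omega\otimes g(\tau)\longmapsto\ell(g(\sigma))\,\omega,
\]
factors through the coinvariants. Now $v_\phi$ is a signed sum of two
products. By Lemma~\ref{lem:value}, the one with $y(x_k)$ on the right
contributes $(-1)^k\phi'(\sigma)$. In the other, the first entry of each
contributing word is one of $x_2,\dots,x_k$, and the initial power of $a$
is bounded. Its contribution lies in the countable space
$\K[\sigma]W_0$, where $W_0$ is spanned by $\xi_1(x_2),\dots,\xi_1(x_k)$.

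So if the class attached to $\phi$ vanishes, then
$\phi'\in\K[\sigma]W_0$. The linear map from $tW[[t]]$ to $H_1(\Gamma;Q)$
therefore has countable kernel. Its source has cardinality
$(2\dim W)^{\aleph_0}$, and this uncountable cardinal is also its
dimension.
\end{proof}

\begin{proposition}[Classes in $H_0$]\label{prop:zero}
Suppose that $\kappa=\dim W$ is infinite. Let $W'\subset\overline U_{d_k}$
have a basis $w_1',w_2',\dots$, and suppose that $\xi_k$ is the identity
on $W'$ and kills $W$ and $x_2,\dots,x_{k-1}$. Then the images under
$\overline\Xi$ of the series
\[
 v=\sum_n\bigl[D^nw_n,\;y(w_n')\bigr],\qquad w_n\in W,
\]
span a subspace of $H_0(\Gamma;Q)$ of dimension at least $\kappa^{\aleph_0}$.
\end{proposition}

\begin{proof}
Setting $\tau=\sigma$ maps $H_0(\Gamma;Q)$ to the quotient of
$(W\otimes W')[[\sigma]]$ by the finite sums of products
$\omega(\sigma)\otimes\omega'(\sigma)$. Products with $y(w_n')$ on the left
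are killed by $\Xi$, because $\xi_k(W)=0$. Lemma~\ref{lem:value} gives
\[
 \Xi(v)|_{\tau=\sigma}
 =\sum_n\bigl((-1)^{k+1}n+c\bigr)\sigma^{n+1}\,w_n\otimes w_n'.
\]
Use only indices $n>|c|$. Write $W=\bigoplus_nW_n$ with $\dim W_n=\kappa$,
and take $w_n\in W_n$.

Suppose the displayed series equals $\sum_{l=1}^r\omega_l\otimes\omega_l'$.
Applying the coordinate functional of $w_n'$ shows that $w_n$ lies in the
$\Q((\sigma))$-span of $\omega_1,\dots,\omega_r$ in $W((\sigma))$. The
nonzero $w_n$ are independent over $\Q((\sigma))$, so there are at most
$r$ of them. Thus the kernel of $\prod_nW_n\to H_0(\Gamma;Q)$ lies in
$\bigoplus_nW_n$. Finally, identify each $W_n$ with $W$. Repeating every
coordinate infinitely often embeds $W^{\mathbb N}$ in
$\prod_nW_n/\bigoplus_nW_n$.
\end{proof}

\section{The cokernel when \texorpdfstring{$H_1(X)=0$}{H1(X)=0}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
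Fix $n\geq2$, and put $d=n-1$ and $\g=H(M)$. In view of \eqref{eq:wang}
and $\HH_1=0$, it is enough to prove
\begin{align}
 \dim H_1(\Gamma;\HH_n)&=\alpha_d+\aleph_0\dim\ker h_n,\label{eq:H1}\\
 \dim\bigl(H_0(\Gamma;\HH_n)/\im H_n(X)\bigr)
   &=\beta_d+\aleph_0\dim\coker h_n.\label{eq:H0}
\end{align}
Each summand on the right is zero or infinite. So it suffices to show
that the sum is an upper bound and that each summand is a lower bound.

\smallskip\noindent\emph{Upper bounds.}
Let $\HH'\subset\HH_n$ be the preimage of $F_1E(\g)_d$, and put
$E'=\HH_n/\HH'=(E(\g)/F_1E(\g))_d$. By Proposition~\ref{prop:kurosh} and
Corollary~\ref{cor:cover}, there is an exact sequence
\[
 0\to\Lambda\otimes\g_d\to
 \bigl(\Lambda\otimes H_n(X)\bigr)\oplus\g_d[[t]]\to\HH'\to0.
\]
The first map has components $1\otimes h_n$ and minus the inclusion.
Lemma~\ref{lem:exp}(c),(d) then gives
\begin{equation}\label{eq:small}
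 H_1(\Gamma;\HH')\cong\overline\Lambda\otimes\ker h_n,\qquad
 H_0(\Gamma;\HH')\cong H_n(X)\oplus(\overline\Lambda\otimes\coker h_n).
\end{equation}
The summand $H_n(X)$ is the image of $1\otimes H_n(X)$.

By Proposition~\ref{prop:kurosh}, $E'$ has a finite filtration whose
quotients are the parts of $E(\g^\flat)_d$ with $k\geq2$ entries. These are
spanned by the images of the maps
\begin{gather*}
 (\g_{d_1}\otimes\dots\otimes\g_{d_k})[[t_1,\dots,t_k]]
   \longrightarrow N(\g^\flat),\\
 (x_1\otimes\dots\otimes x_k)\,t_1^{i_1}\cdots t_k^{i_k}\longmapsto
 [D^{i_1}x_1,[\dots,[D^{i_{k-1}}x_{k-1},D^{i_k}x_k]\dots]],
\end{gather*}
one for each of the finitely many splittings of $d$. Each source has
dimension at most $\alpha_d$. Since $\Gamma$ is countable,
$\dim H_1(\Gamma;E')\leq\alpha_d$.

A Lie monomial is a combination of right-normed brackets ending in any
prescribed one of its letters. We may therefore discard the splittings
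in which $\kappa_{d_1}$ is the only infinite $\kappa_{d_i}$. If two of the
$\kappa_{d_i}$ are infinite, the source has dimension at most $\beta_d$.
In the remaining cases $\kappa_{d_1}$ is finite. Multiplication by
$t_1+\dots+t_k$ corresponds to $D$, which has the same image as $T_1-1$.
Modulo $t_1+\dots+t_k$, every series is congruent to one not involving
$t_1$. The image of such a series is a finite sum of brackets, one for
each basis vector of $\g_{d_1}$. So these splittings contribute nothing to
the coinvariants, and $\dim H_0(\Gamma;E')\leq\beta_d$. The homology
sequence of $0\to\HH'\to\HH_n\to E'\to0$ and \eqref{eq:small} now give both
upper bounds.

\smallskip\noindent\emph{The Hurewicz terms.}
By left exactness, $\overline\Lambda\otimes\ker h_n$ embeds in
$H_1(\Gamma;\HH_n)$. For the cokernel, consider the projection
$N\to V[[t]]$ onto the terms with one letter from $V$. It kills brackets,
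and it kills boundaries because $\delta$ is decomposable. It therefore
induces an equivariant map $\rho:\HH_n\to H_n(X)[[t]]$. On
$\Lambda\otimes H_n(X)$ this is the inclusion. It sends the image of $\hur$
into $(\im h_n)[[t]]$, since $\rho\hur$ takes $D^ix$ to $h_n(x)t^i$ for
$x\in\g_d$ and kills the terms with more entries. These two subspaces
span $\HH_n$ by Corollary~\ref{cor:cover}. So $\rho$ induces a surjection
$\HH_n\to\Lambda\otimes\coker h_n$, and the space in \eqref{eq:H0} surjects
onto $\overline\Lambda\otimes\coker h_n$.

\smallskip\noindent\emph{The terms $\alpha_d$ and $\beta_d$.}
Put $G=\g/[\g,\g]$. Each $\g_e$ is a quotient of a finite sum of tensor
products $G_{e_1}\otimes\dots\otimes G_{e_l}$ with $e_1+\dots+e_l=e$. If
$\kappa_e$ is infinite, some nonzero product has a factor of dimension
at least $\kappa_e$. Refining and reordering splittings, we see that
$\alpha_d$ and $\beta_d$ are unchanged when every $\kappa_e$ in their
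definition is replaced by $\dim G_e$.

Take $U=U\g$, so that $N(\g)\subset\mathcal A$ and
$\overline U/\overline U^2=G$. Every linear map factoring through some
$G_{d_i}$ is admissible. For a detector built from such maps,
$\overline\Xi$ kills $[N(\g),N(\g)]$. It also kills $\Lambda\otimes\g$,
because $k\geq2$. It therefore gives equivariant maps
\begin{equation}\label{eq:toQ}
 \HH_n\longrightarrow E(\g)_d\longrightarrow Q.
\end{equation}

If $\alpha_d\neq0$, choose a splitting with all $G_{d_i}\neq0$ and
$(2\dim G_{d_1})^{\aleph_0}=\alpha_d$. Let $W\subset\g_{d_1}$ map
isomorphically to $G_{d_1}$. For $i\geq2$, choose $x_i\in\g_{d_i}$ nonzero
in $G$, and choose the $\xi_i$ as in Proposition~\ref{prop:one}. The
elements $u_\phi$ lie in $N(\g)_d$. The Hurewicz map kills brackets, so
$[1]\otimes\hur(u_\phi)$ is a cycle with coefficients in $\HH_n$. Under
\eqref{eq:toQ} it maps to $[1]\otimes\overline\Xi(u_\phi)$. Hence
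$\dim H_1(\Gamma;\HH_n)\geq\alpha_d$.

If $\beta_d\neq0$, choose a splitting with all $G_{d_i}\neq0$, with
$G_{d_1}$ and $G_{d_k}$ infinite dimensional, and with
$(\dim G_{d_1})^{\aleph_0}=\beta_d$. Choose $x_2,\dots,x_{k-1}$ as before.
Then choose $W\subset\g_{d_1}$ of dimension $\dim G_{d_1}$ and
$W'\subset\g_{d_k}$ of dimension $\aleph_0$, both injecting into $G$, so
that the images of $W$, of $W'$ and of the span of the $x_i$ form a
direct sum in $G$. Let $\xi_1$ and $\xi_k$ be corresponding projections.
Proposition~\ref{prop:zero} gives $\dim H_0(\Gamma;E(\g)_d)\geq\beta_d$,
and this group is a quotient of the space in \eqref{eq:H0}.
\end{proof}

\section{Allowing first homology, and examples}
\label{sec:examples}

If $H_1(X)\neq0$, the cover $\real N$ is not simply connected and
Section~\ref{sec:cover} does not apply. The detector can still be
realized by a map to an Eilenberg--Mac Lane space.

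\begin{proposition}\label{prop:visible}
Theorem~\ref{thm:general}(b) holds for $A=S^1$.
\end{proposition}

\begin{proof}
Put $d_i=n_i-1$ and $d=\sum d_i$, so that $j=d+2$. If $H_1(X)=0$, then
every $\kappa_{d_i}$ is nonzero and Theorem~\ref{thm:main} applies.
If $H_1(X)\neq0$ and $d=0$, the claim is \eqref{eq:golub} with $m=1$.
Assume therefore that $H_1(X)\neq0$ and $d\geq1$, and put $n=d+1$.

Let $U=T(V)/T^{\geq r}(V)$, with the differential induced by $\delta$.
For large $r$ we find cycles $x_i\in M_{d_i}$ and admissible functionals
$\xi_i$ on $\overline U$ with $\xi_i(x_i)=1$. If $n_i$ satisfies (i), a map
$S^{n_i}\to X$ that is nonzero on homology gives a cycle $x_i$ with
nonzero linear part. We take $\xi_i$ to factor through
$\overline U/\overline U^2=V$. If $n_i$ satisfies (ii), take any cycle
$x_i$ that is not a boundary. The quotients $M/\widehat\LL^{\geq r}(V)$ are
finite dimensional in each degree, so $H(M)$ is the inverse limit of
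their homologies. Thus $x_i$ is not a boundary in one of them. The PBW
projection makes that quotient a retract of the complex $\overline U$.
So there is a cocycle $\xi_i$ with $\xi_i(x_i)=1$, and it is admissible
because $U$ has finite type.

The inclusion $N\subset\widehat T(a,V)$ induces a dgl map
$N\to\mathcal A$. With $W=\Q x_1$ and $W'=\Q$, Lemma~\ref{lem:detector}
shows that $\overline\Xi$ is a dgl map from $N$ to the abelian dgl $Q[d]$
concentrated in degree $d$. It vanishes on all series whose terms have
at least $kr$ letters from $V$.

Filter $N$ by the number of letters from $V$. This filtration is
complete. The identity is a filtered map from it to the filtration by
bracket length, and it induces a weak equivalence of realizations, since
both have homotopy groups $H(N)$. Give $Q[d]$ the filtration that equals
$Q[d]$ up to stage $kr$ and is zero afterwards. Then $\overline\Xi$
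realizes to a map $\real N\to K(Q,n)$. Consequently
$\overline\Xi:H_d(N)\to Q$ factors through the image $\mathcal S\subset\HH_n$
of the Hurewicz map $\hur:H_d(N)\to\HH_n$. Both $\hur$ and $\overline\Xi$ are
equivariant, so $\mathcal S\to Q$ is a map of $\Gamma$-modules.

The Hurewicz map kills every bracket $[u,u']$ of cycles of total degree
$d$. If both degrees are positive, the bracket is a Whitehead product up
to sign. If $|u|=0$, it equals $(e^{\ad_u}-1)B(\ad_u)u'$, which has the
form $gz-z$ with $g\in\pi_1\real N$. The elements $u_\phi$ of
Proposition~\ref{prop:one} are defined in $N$ and are cycles there. It
follows that $[1]\otimes\hur(u_\phi)$ is a cycle with coefficients in
$\mathcal S$, and that $\dim H_1(\Gamma;\mathcal S)\geq\cont$. By left
exactness this group embeds in $H_1(\Gamma;\HH_n)$, which is a quotient of
$\DD_{n+1}(Y)$ by \eqref{eq:wang}.
\end{proof}

\begin{example}[Spheres]\label{ex:spheres}
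Let $m\geq2$. The splittable integers for $S^m$ are the multiples
$k(m-1)$ with $k\geq2$. The rational Hurewicz map is surjective. Its only
possible kernel is in degree $2m-1$, and this contributes to $j=2m$.
Since the two summands are retracts of the wedge, we obtain
\[
 \dim H_j\bigl(\comp{(S^1\vee S^m)}\bigr)=
 \begin{cases}
  1,&j=0,1,m,\\
  \cont,&j=k(m-1)+2\text{ with }k\geq2,\\
  0,&\text{otherwise.}
 \end{cases}
\]
\end{example}

\begin{example}[A countable cokernel]
The rational homotopy of $\mathbb HP^3$ lies in degrees $4$ and $15$, and
its reduced homology lies in degrees $4$, $8$ and $12$. By
Corollary~\ref{cor:finite}, the dimension of $\DD_j(S^1\vee\mathbb HP^3)$
is $\aleph_0$ for $j=12$ and $j=16$. It is $\cont$ for
$j=8,11,14,17,19,20,22,23,25,26$ and for all $j\geq28$. It is zero in
the other degrees.
\end{example}

\begin{example}[The first bad degree]
Suppose that the reduced homology of $X$ begins in degree $m\geq2$. The
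map $h_n$ is bijective for $n<2m-1$ and surjective for $n=2m-1$. Hence
$\DD_j(S^1\vee X)=0$ for $j<2m-1$. In degree $2m-1$ the cokernel vanishes
if $H_m(X)$ is finite dimensional, and otherwise it has dimension
$(\dim H_m(X))^{\aleph_0}$. So the degree $2m$ in \eqref{eq:golub} is the
first bad degree of $S^1\vee X$ exactly when $H_m(X)$ is finite
dimensional.
\end{example}

\section{Passing from the circle to a general summand}
\label{sec:transfer}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use Golub's transfer result \cite[Proposition~8.1]{Golub}. It states
that if $H_1(A)\neq0$, then there is a based loop $\gamma$ in $A$ for which
\[
 (\gamma\vee\mathrm{id})_*:\DD_j(S^1\vee X)\longrightarrow\DD_j(A\vee X)
\]
is split injective, for every connected $X$ and every $j\geq1$. Part (a)
now follows from Theorem~\ref{thm:main}, and part (b) from
Proposition~\ref{prop:visible}.
\end{proof}

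\begin{corollary}\label{cor:both}
Let $A$ and $X$ be connected based CW complexes with homology of finite
type, and suppose that $H_1(A)\neq0$ and $H_1(X)\neq0$. If
$\pi_n(\comp A)\neq0$ or $\pi_n(\comp X)\neq0$ for some $n\geq2$, then
$\dim\DD_{l(n-1)+2}(A\vee X)\geq\cont$ for all $l\geq0$.
\end{corollary}

\begin{proof}
By symmetry we may assume that $\pi_n(\comp X)\neq0$. Apply
Theorem~\ref{thm:general}(b) to two copies of the degree $1$ and $l$
copies of the degree $n$.
\end{proof}

\begin{example}[The hypotheses of the formula are needed]\label{ex:limits}
The circle in Theorem~\ref{thm:main} cannot be replaced by an arbitrary
$A$ with $H_1(A)\neq0$. Indeed, for $m\geq2$, Corollary~\ref{cor:both}
gives $\dim\DD_{m+1}(S^1\vee S^1\vee S^m)\geq\cont$, whereas
$\DD_{m+1}(S^1\vee S^m)=0$.

Nor can the hypothesis $H_1(X)=0$ be dropped. Take
$X=(S^1\vee S^1)\times(S^1\vee S^1)$. Completion preserves finite
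products, so $\comp X$ is aspherical. As $X$ has no homology above
degree two, $\DD_4(X)=H_4(\comp X)$, and this is uncountable by \cite{IM}
and the K\"unneth formula. It is a summand of $\DD_4(S^1\vee X)$. Yet
$\comp X$ has no higher homotopy groups and $H_4(X)=0$, so every term of
\eqref{eq:main} would vanish for $j=4$.
\end{example}

\end{document}
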